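\documentclass{amsart}
\usepackage{amssymb,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\CL}{\mathcal L}
\newcommand{\CK}{\mathcal K}
\newcommand{\CR}{\mathcal R}

\begin{document}

\title[Finiteness of doubly isogenous curves]{Finiteness of doubly isogenous curves of genus two with an action of $D_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

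\begin{abstract}
Two curves are \emph{doubly isogenous} if they have isogenous Jacobians and so do their maximal unramified abelian covers of exponent~$2$. Booher, Howe, Sutherland, and Voloch found such a pair in characteristic zero among the genus-$2$ curves with an action of the dihedral group~$D_6$. They showed that this family contains only finitely many such pairs if the Zilber--Pink conjecture holds.

We prove the finiteness unconditionally. It remains true when isogeny is replaced by a weaker local condition: isomorphism of rational $2$-adic Tate modules over some finite extension of~$\QQ_2$. The proof uses $2$-adic period maps and the Ax--Schanuel theorem, and needs no height bounds.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a curve of genus at least $2$ over an algebraically closed field of characteristic zero. Write $C^{[2]}$ for its maximal unramified abelian cover of exponent~$2$, which is the pullback of multiplication by $2$ on $\Jac C$.

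\begin{definition}
The curves $C$ and $C'$ are \emph{doubly isogenous} if $\Jac C\sim\Jac C'$ and $\Jac C^{[2]}\sim\Jac C'^{[2]}$, where $\sim$ denotes isogeny.
\end{definition}

We are concerned with the genus-$2$ curves on which the dihedral group of order $12$ acts faithfully. These \emph{$D_6$ curves} are the curves
\[
C_r\colon y^2=x^6+(r-18)x^4+(81-2r)x^2+r,\qquad r\ne 0,27.
\]
Booher, Howe, Sutherland, and Voloch \cite[\S7]{BHSV} discovered that the two roots of $r^2-27r+1$ give doubly isogenous curves, which they call the extraordinary curves. Assuming the Zilber--Pink conjecture for certain surfaces and curves in $Y(1)^6$, they proved that there are only finitely many such pairs \cite[\S8]{BHSV}. We remove the assumption.

\begin{theorem}\label{T:global}
Over an algebraically closed field of characteristic zero there are, up to isomorphism, only finitely many pairs of non-isomorphic doubly isogenous $D_6$ curves. All of them are defined over~$\Qbar$.
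\end{theorem}

We deduce this from a local statement in which no isogeny is assumed to exist.

\begin{theorem}\label{T:local}
Up to isomorphism, there are only finitely many pairs of non-isomorphic $D_6$ curves $C,C'$ over $\Qbar_2$ such that the rational $2$-adic Tate modules of $\Jac C^{[2]}$ and $\Jac C'^{[2]}$ are isomorphic as representations of some open subgroup of $\Gal(\Qbar_2/\QQ_2)$.
\end{theorem}

The open subgroup may depend on the pair.

The Jacobian of $C^{[2]}$ is built from five elliptic curves. In Section~\ref{S:family} we show that no two of them take part in a nontrivial simultaneous isogeny correspondence, a fact established in \cite[\S9]{BHSV} by computer. Section~\ref{S:periods} reviews $2$-adic periods. In Section~\ref{S:mult} we use Tate parameters to exclude pairs with very degenerate reduction, and in Section~\ref{S:degree} we show that the remaining pairs have bounded degree over~$\QQ_2$. In Section~\ref{S:count} we show that an infinite sequence of pairs, taken together with its Galois conjugates, would give more relations among periods than the Ax--Schanuel theorem allows. Lawrence and Venkatesh \cite{LV} introduced the idea behind this step: conjugates enlarge the period domain, while the group that identifies Galois representations stays of bounded dimension.

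\begin{remark}
The cases of the Zilber--Pink conjecture for $Y(1)^n$ proved by Habegger and Pila \cite{HP}, Daw and Orr \cite{DO}, and Papas \cite{Papas} concern curves, so they do not cover the surfaces needed in \cite{BHSV}. It is reported in \cite{Semiabelian} that Alp\"oge has announced the full conjecture, without publishing a proof. We make no use of that announcement. Theorem~\ref{T:local} is not an instance of the conjecture, since its hypothesis is not a modular relation.
\end{remark}

\begin{remark}
The extraordinary curves are expected to be the only pair in Theorem~\ref{T:global}; see \cite[\S4]{Voloch}. We do not prove this. Our argument uses compactness and gives no explicit bound on the number of pairs.
\end{remark}

\section{The five elliptic curves and their isogeny correspondences}\label{S:family}

In this section we fix our parameters and rule out positive-dimensional families of pairs. All isogenies are geometric.

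\begin{notation}
Write $r=-u^2(u^2-9)^2/(u^2-1)^2$, and put
\[
\mu=\frac{4u}{(u-1)(u+3)},\quad P=\mu^2-\mu+1,\quad
(\lambda_1,\lambda_2,\lambda_3)=\Bigl(\frac{\mu^2}P,\frac{(1-\mu)^2}P,\frac1P\Bigr).
\]
Let $F_0,F_1,F_2,F_3$ be the elliptic curves with Legendre parameters $\mu,\lambda_1,\lambda_2,\lambda_3$. Let $E$ have $j$-invariant $-(r-3)^3(r-27)/r$. Set
\[
J=j(F_0)=\frac{256P^3}{\mu^2(1-\mu)^2}=-16\Bigl(r+\frac{729}r-54\Bigr).
\]
Objects attached to a second $D_6$ curve carry a prime.
\end{notation}

By \cite[\S\S2--3]{BHSV} we have $\Jac C_r\sim E^2$ and
\begin{equation}\label{E:decomp}
\Jac C_r^{[2]}\sim E^2\times F_0^6\times F_1^3\times F_2^3\times F_3^3.
\end{equation}
Replacing $r$ by $729/r$ preserves the isomorphism class of $C_r$ and changes $E$ by a $3$-isogeny. The $\lambda_i$ are the roots of $\lambda(\lambda-1)^2=256/J$, and the choices of $\mu$ correspond to their orderings. Thus $J$ determines $C_r$ and the five isogeny classes.

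A \emph{Hesse parameter} of an elliptic curve is an $X$ for which the curve is isomorphic to $x^3+y^3+z^3=3Xxyz$. Equivalently,
\begin{equation}\label{E:hesse}
j=27X^3(X^3+8)^3/(X^3-1)^3.
\end{equation}
Over a field containing a primitive cube root of unity $\omega$, the map $X\mapsto j$ is Galois with group $A_4$. When we speak of a Hesse parameter of $E$ we mean that of the $3$-isogenous curve just mentioned, given by
\begin{equation}\label{E:XE}
X_E^3=1-\frac r{27}=\frac{(u^2+3)^3}{27(u^2-1)^2},\qquad J=\frac{432X_E^6}{X_E^3-1}.
\end{equation}

Suppose that the factors in \eqref{E:decomp} for $J$ and $J'$ agree, with multiplicity, under an equivalence relation~$\approx$. Reducing multiplicities modulo $3$ gives $E\approx E'$. The remaining factors match in one of two ways:
\begin{itemize}
\item[(A)] $F_0\approx F_0'$, and $F_1,F_2,F_3$ are equivalent to $F_1',F_2',F_3'$ in some order;
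\item[(B)] two of $F_1,F_2,F_3$ are equivalent to $F_0'$, two of $F_1',F_2',F_3'$ are equivalent to $F_0$, and the two curves left over are equivalent.
\end{itemize}
In both cases there are $B\in\{F_2,F_3\}$ and distinct $A',B'\in\{F_0',F_2',F_3'\}$ with
\begin{equation}\label{E:two}
F_0\approx A',\qquad B\approx B'.
\end{equation}

\begin{proposition}\label{P:corr}
Let $u$ and $u'$ each be transcendental over an algebraically closed field of characteristic zero. The five curves attached to $u$ are pairwise non-isogenous. If two of them are isogenous to curves attached to $u'$, then $J=J'$.
\end{proposition}

\begin{proof}
An isogeny makes $u$ and $u'$ algebraically dependent, so we may regard them as functions on a smooth projective complex curve~$Y$. For a nonconstant elliptic curve $A$ and $p\in Y$, let $n_A(p)=0$ if $j(A)$ has a pole at~$p$. Otherwise let $n_A(p)$ be the ramification index at $p$ of the period ratio~$\tau_A$. The function $n_A$ is an isogeny invariant.

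On the $u$-line, put $S=\{0,\infty,\pm1,\pm3\}$ and $T=\{\pm\sqrt{-3}\}$. Let $U_i$ be the set where $\mu=b_i$, with $(b_1,b_2,b_3)=(2,-1,1/2)$; this is where $\lambda_i=4/3$. Differentiating $X_E$, $\mu$, and $\lambda_i$ shows that $n_A(p)$ is the ramification index of $u$ at $p$ times a factor depending on~$u(p)$. For all five curves the factor is $0$ on~$S$. For $F_0$ it is $2$ on~$T$. For $F_i$ with $i\ge1$ it is $0$ on $T$ and $2$ on~$U_i$. In all other cases it is~$1$.

Away from $S$, the set of values of $n_A/n_B$ other than $1$ is therefore
\[
\{2,\tfrac12\}\text{ for }(F_i,F_l),\qquad \{0,2\}\text{ for }(F_i,E),\ (F_i,F_0),\qquad \{2\}\text{ for }(F_0,E),
\]
where $i,l\ge1$ are distinct. This proves the first claim. It also shows that if $A\sim A'$ and $B\sim B'$, then $(A,B)$ and $(A',B')$ are of the same one of these three kinds.

For the first kind we may renumber so that the indices agree. The function $(\mu-b_i)/(\mu-b_l)$ then has the same divisor as its primed version. So $\mu'$ is obtained from $\mu$ by a M\"obius map fixing $b_i$ and~$b_l$. This map permutes the five poles $0,1,\infty,-\omega,-\omega^2$ of $j(F_i)$, so its order is $1$ or~$5$. The five points are not on a circle, so $\mu'=\mu$.

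For the second kind, let $\lambda,\lambda'$ be the Legendre parameters of $A,A'$. The functions $\lambda-4/3$ and $\lambda'-4/3$ have equal divisors of zeros and proportional divisors of poles, so their ratio is constant. The resulting affine map fixes $4/3$ and preserves $\{0,1\}$. Hence $\lambda'=\lambda$.

For the third kind we use the invariance of the Schwarzian derivative, which also underlies the criterion of Buium applied in \cite[\S9]{BHSV}. The quadratic differential $\{\tau_{F_0},\tau_E\}\,d\tau_E^2$ depends only on the two isogeny classes. At $J=0,1728,\infty$ the local exponents are $1/3,1/2,0$ for $\tau_{F_0}$ and $1/6,1/2,0$ for~$\tau_E$. Thus the differential is a fixed nonzero multiple of $dJ^2/(J^2(J-1728))$. It has order $n-2$ at a pole of $J$ of order~$n$, while the zeros of $J$ lie over $T$ and have order~$6n_E$. So $J$ and $J'$ have the same divisor, and equality of the differentials gives $J=J'$.
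\end{proof}

\section{Reduction and periods at the prime $2$}\label{S:periods}

Let $v$ be the valuation on $\CC_2$ with $v(2)=1$, and let $\mathfrak m$ be the maximal ideal of its valuation ring. Congruences are modulo $\mathfrak m$ unless we say otherwise. The ramification index of a finite extension $L/\QQ_2$ is written~$e(L)$.

For elliptic curves over $\Qbar_2$, write $A\approx A'$ if their rational $2$-adic Tate modules are isomorphic over an open subgroup of $\Gal(\Qbar_2/\QQ_2)$. Call $(J,J')$ a \emph{local pair} if $J\neq J'$ and the Tate modules in Theorem~\ref{T:local} are isomorphic in this sense. Over a small open subgroup, the Tate module of an elliptic curve is either indecomposable or the sum of an unramified character and its Cartier dual. By the Krull--Schmidt theorem, a local pair therefore has $E\approx E'$ and is of type (A) or~(B).

\subsection{Reduction types}
Choose $\mu$ so that $v(\mu)\ge0=v(1-\mu)$, and put $x=v(J)=8-2v(\mu)+3v(P)$. At most one of $v(\mu)$ and $v(P)$ is nonzero, and $x=8$ exactly when the residue of $\mu$ lies outside~$\FF_4$. We find
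\begin{equation}\label{E:vals}
\begin{aligned}
&v(j(F_1))=2x-8,\quad v(j(F_2))=v(j(F_3))=x&&\text{if }x<8,\\
&v(j(F_i))=8+3v(\lambda_i^2-\lambda_i+1)\ge 8\quad(i\ge1)&&\text{if }x=8,\\
&v(j(F_i))=(40-2x)/3\quad(i\ge1)&&\text{if }x>8,\\
&v(X_E)=(x-4)/6&&\text{if }x\ge4.
\end{aligned}
\end{equation}
This gives Table~\ref{table:red}. Since $\approx$ preserves reduction types, the two members of a local pair belong to the same column.

\begin{table}[ht]
\caption{Reduction types over $\Qbar_2$: multiplicative (m), ordinary (o), or supersingular (s).}\label{table:red}
\begin{tabular}{cccccccc}
\toprule
$x$&$<0$&$0$&$(0,4)$&$4$&$(4,20)$&$20$&$>20$\\
\midrule
$E$&m&m&m&o&s&s&s\\
$F_0$&m&o&s&s&s&s&s\\
$F_1$&m&m&m&o&s&o&m\\
$F_2,F_3$&m&o&s&s&s&o&m\\
\bottomrule
\end{tabular}
\end{table}

If $v(j)<8$, there is a unique $h\in\mathfrak m$ with $j=256(1+h)^3/h$. Write $h_i$ for this parameter of~$F_i$. When $x<8$ we have
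\begin{equation}\label{E:h}
h_0=\frac{\mu^2}{1-\mu},\quad \frac{h_0}{h_2}=1-2\mu+2\mu^2-\mu^3,\quad \frac{h_2h_3}{h_0^2}=\frac1{(1+h_0)^2}.
\end{equation}
When $x>8$ we have $h_i=1/(\lambda_i^2-\lambda_i)$ for $i\ge 1$, and hence
\begin{equation}\label{E:omega}
h_i/h_l\equiv\omega^{\pm1}\qquad(1\le i<l\le3).
\end{equation}

The parameter $h$ is a coordinate on $X_0(2)$. The corresponding $2$-isogenous curve, the \emph{canonical quotient}, has invariant $j^*=16(h+16)^3/h^2$. If $4<v(j)<8$ then $v(j^*)=12-v(j)$. If $v(j)=4$ then $v(j^*)=8+3v(1+h/16)$. If $v(j)<4$ then $v(j^*)=2v(j)$, and with $\eta=h/16$ the parameter of the quotient satisfies $\eta^2=h^*(1+3\eta+\eta h^*)$. So in this last case
\begin{equation}\label{E:can}
h^*=\eta^2U(\eta)\quad\text{for a fixed }U\in1+\eta\ZZ[[\eta]].
\end{equation}

\subsection{Period maps}
An elliptic curve is supersingular exactly when its Hesse parameters lie in~$\mathfrak m$. If $0<v(j)<12$ then $v(X)=v(j)/12$, and if $v(j)\ge12$ then $v(X)\ge1$.

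The Hesse family over this disc is the universal deformation of the Fermat cubic in characteristic~$2$. Its crystalline period map $\Phi\colon\mathfrak m\to\mathbb P^1$ is rigid analytic and defined over~$\QQ_2$. We use the following results of Gross and Hopkins \cite[\S23]{GH}. The map $\Phi$ is \'etale. In a suitable coordinate it restricts to an automorphism of the disc $v\ge1/2$ that fixes~$0$. The quasi-isogenies of the special fiber act, modulo scalars, as the compact group
\[
G=\Bigl\{W\mapsto\frac{\alpha W+2\beta}{\bar\alpha-\bar\beta W}\ :\ (\alpha,\beta)\in\QQ_2(\omega)^2\setminus\{0\}\Bigr\},
\]
and Frobenius acts as $\Pi(W)=-2/W$. An isogeny between the $2$-divisible groups of two fibers gives $\Phi(X')=g\Phi(X)$, where $g\in G$ is its reduction. By Tate's theorem \cite{Tate}, such a $g$ exists whenever $A\approx A'$. We call $\Phi(X)$ a \emph{period} of~$A$.

For an ordinary curve, the \emph{period} is the logarithm of its Serre--Tate parameter \cite{Katz}. It is analytic on each residue disc and is defined up to a constant in $\ZZ_2^\times$. Again by Tate's theorem, if $A\approx A'$ then the periods differ by a factor in~$\QQ_2^\times$.

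\begin{lemma}\label{L:ss}
Let $A\approx A'$ be supersingular, with invariants $j,j'$ and Hesse parameters $X,X'$.
\begin{enumerate}
\item[(a)] Suppose $v(j)>6$ and $v(j')\ge6$. Then $v(X)=v(X')$ unless the smaller of the two is an integer. If also $v(j)<12$, then $j'/j\equiv1$.
\item[(b)] Suppose $v(j)\ge12$ and $v(j')<8$. Then $v(j')=4/2^\nu$ for some $\nu\ge0$, and $16(h'/256)^{2^\nu}\equiv1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $W=\Phi(X)$ and $gW=\Phi(X')$. If $v(\beta)<v(\alpha)$ then $v(gW)<1/2$, which is false. So we may take $\alpha$ to be a unit and $\beta$ integral, and then $v(gW)=v(\alpha W+2\beta)$. This gives the first claim. If $v(W)<1$, it also gives $(gW/W)^3\equiv1$, and $j/W^{12}\equiv1$ by~\eqref{E:hesse}.

(b) Take canonical quotients of $A'$ until the valuation of the invariant lies in $[4,8)$. If it is not $4$, then this curve or its quotient has valuation in $[6,8)$, contradicting~(a). So it is $4$, and (a) applied to the next quotient gives $h/16\equiv1$. Now use~\eqref{E:can}.
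\end{proof}

\begin{lemma}\label{L:wild}
Suppose a finite extension $M$ of $\QQ_2(\omega)$ contains a Legendre parameter and a Hesse parameter of a curve with $0<v(j)<8$ and $j\ne1728$. Then $e(M)v(j)\in24\ZZ$, so $e(M)\ge4$. Moreover $\gamma-12$ is a square in $M$ for each cube root $\gamma$ of~$j$.
\end{lemma}

\begin{proof}
The Legendre parameter makes $j-1728$ a square in~$M$. Since
\[
j-1728=27(X^6-20X^3-8)^2/(X^3-1)^3,
\]
both $3(X^3-1)$ and $1-X^3$ are squares. Write $1-X^3=(1+\xi)^2$. As $v(X^3)<2$, we get $v(j)=12v(X)=8v(\xi)$, which proves the first claim. For $\gamma=3X(X^3+8)/(X^3-1)$ we have $\gamma-12=3(X^2-2X-2)^2/(X^3-1)$, a square. Replacing $X$ by $\omega^{\pm1}X$ gives the other cube roots.
\end{proof}

\subsection{Functional transcendence}
Let $\CR$ be an integral domain that is a quotient of a ring of convergent power series over~$\CC_2$. A Hesse parameter in $\CR$ whose value at the origin gives a curve with good reduction has a period in the fraction field of~$\CR$.

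\begin{theorem}[Pila--Tsimerman]\label{T:AS}
Let $X_1,\dots,X_N\in\CR$ be nonconstant parameters of this kind, with periods $W_1,\dots,W_N$. If the curves are pairwise non-isogenous, then the $X_i$ and $W_i$ generate a field of transcendence degree at least $N+1$ over~$\CC_2$.
\end{theorem}

Indeed, Noether normalization equips the fraction field of $\CR$ with commuting derivations whose field of constants is~$\CC_2$. Both kinds of period are ratios of solutions of the Picard--Fuchs equation. So $j_i$, as a function of $W_i$, satisfies the differential equation of the modular function. By \cite[Theorem~1.3]{PT}, the $W_i$, the $j_i$, and the first two derivatives of the $j_i$ have transcendence degree at least $3N+1$. Now discard the derivatives.

\begin{corollary}\label{C:AS}
Let $A\ne B$ be attached to a nonconstant $J$, and $A'\ne B'$ to a nonconstant~$J'$, all with Hesse parameters as above. Then $W_B$ is not a constant M\"obius transform of~$W_A$. If $W_{A'}=gW_A$ and $W_{B'}=g'W_B$ with $g,g'$ constant, then $J=J'$.
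\end{corollary}

\begin{proof}
The first claim is the case $N=2$. For the second, $J,J',W_A,W_B$ have transcendence degree at most $4$, so the four curves are not pairwise non-isogenous. Then $J$ and $J'$ are dependent and the degree is at most~$3$. So the four curves lie in two isogeny classes, and Proposition~\ref{P:corr} applies.
\end{proof}

\section{Pairs with multiplicative reduction}\label{S:mult}

Our goal in this section is the following result.

\begin{proposition}\label{P:positive}
Every local pair has $x>0$.
\end{proposition}

For a curve with Tate parameter $q$, put $\CL=(\log q)/v(q)$, where $\log2=0$. Two such curves satisfy $A\approx A'$ exactly when their invariants $\CL$ agree, and then they are isogenous \cite[Ch.~IV, A.1]{Serre}. We write $q_E,\CL_E$ and $q_i,\CL_i$ for the quantities attached to $E$ and~$F_i$.

Suppose $x<4$. We may choose $u$ so that $y=u^2/9$ has valuation $s=4-x$.

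\begin{lemma}\label{L:R}
There is a series $R\in1-y+y^2\ZZ_2[[y]]$ with
\begin{equation}\label{E:R}
\CL_1-\CL_E=2\log R(y)/s.
\end{equation}
A local pair with $F_1\approx F_1'$ and $x,x'<3$ has $x-x'\in\ZZ\setminus\{0\}$.
\end{lemma}

\begin{proof}
We have $r=-729y(1-y)^2/(1-9y)^2$. This gives $1/j(E)=y-740y^2+\cdots$ and $q_E=y+4y^2+\cdots$. Since $j(E)-1728=-(r^2-18r-27)^2/r$, the series $y(j(E)-1728)$ is a square in $1+y\ZZ_2[[y]]$. Also $q(j(q)-1728)=E_6(q)^2\prod(1-q^n)^{-24}$ is a square. Hence so is~$q_E/y$.

Next, $q_1=Q^2$, where
\[
\frac{y}{(1+3y)^2}=\frac{\lambda_1}{16}=Q\prod_{n\ge1}\Bigl(\frac{1+Q^{2n}}{1+Q^{2n-1}}\Bigr)^8.
\]
So $Q/y=1+2y+\cdots$ is a square as well. Defining $R$ by $R^2=Q/q_E$ gives~\eqref{E:R}.

On the disc $v(y)>1$, the function $\log R$ is injective and preserves valuations. The equation $\log R(y)/s=\log R(y')/s'$ thus gives $s-s'\in\ZZ$. If $s=s'$, it gives $y=y'$ and so $J=J'$.
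\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:positive}]
If $x=0$, then $x'=0$ and $F_1\approx F_1'$ by Table~\ref{table:red}, contradicting Lemma~\ref{L:R}. So suppose $x,x'<0$. Put $t=-x=s-4$ and $k=v(\mu)=4+t/2$.

For $i=0,2,3$, the element $f_i=h_i/256$ equals $q_i\prod(1+q_i^n)^{24}$. Thus $\log q_i=\log f_i+\Psi(f_i)$, where $f\Psi'(f)\in f\ZZ[[f]]$. By~\eqref{E:h}, the elements $\theta_i=\log(h_i/h_0)$ satisfy $v(\theta_2)=v(\theta_3)=k+1$ and $v(\theta_2+\theta_3)=2k+1$. Taylor expansion gives
\[
\log q_i-\log q_0=\theta_i+\sum_{n\ge1}a_n\theta_i^n/n!,
\]
with $a_n\in\mathfrak m$ independent of~$i$. With $\Delta=\CL_2+\CL_3-2\CL_0$, it follows that
\begin{equation}\label{E:diff}
v(\CL_2-\CL_0)=v(\CL_3-\CL_0)=k+1-v(t),\qquad v(\Delta)=2k+1-v(t).
\end{equation}
In particular $\CL_2-\CL_3=2(\CL_2-\CL_0)-\Delta$ is nonzero.

We are free to interchange the indices $2$ and $3$ on either side. In type~(B) we may therefore assume that $\CL_2=\CL_0'$, $\CL_2'=\CL_0$, and $\CL_3=\CL_3'$. Then $\Delta-\Delta'=3(\CL_2-\CL_0)$. But by \eqref{E:diff}, both terms on the left have larger valuation than the right side.

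In type (A) with $\CL_1=\CL_1'$, equation \eqref{E:diff} gives $k=k'$, contradicting Lemma~\ref{L:R}.

We are left with the case $\CL_0=\CL_0'$, $\CL_3=\CL_3'$, $\CL_1=\CL_2'$, $\CL_2=\CL_1'$. By~\eqref{E:diff}, the difference $d=k'-k$ equals the integer $v(t')-v(t)$. By symmetry assume $d\ge0$. On the disc $v(\mu)>4$, the analytic function $\log(q_3/q_0)$ has valuation exactly $v(\mu)+1$, so it is injective. Hence $d=0$ would give $\mu=\mu'$. So $d\ge1$, and from $t'=t+2d$ we get $v(t)=v(2d)\ge1$.

Suppose $v(t)=2$, so that $v(s)\ge3$ and $v(s')=2$. In the identity
\[
(\CL_1-\CL_E)+\Delta=(\CL_1'-\CL_E')+\Delta',
\]
the first term has valuation at most $s-2$. The other three have valuations $s+3$, $s+2d-1$, and $s+d+3$. This is impossible.

So $v(t)\ne2$, and hence $v(s)\le v(t)$. Put $D=t\CL_0-s\CL_E=\log(q_0/q_E)$. Then
\[
D'-D=2d(\CL_1-\CL_E)-2d(\CL_2'-\CL_0').
\]
The terms on the right have valuations at least $5+t$ and exactly $5+t/2$, so $v(D'-D)=5+t/2$. On the other hand, $h_0=16y/((1-y)(1-9y))$. Therefore $D+24\log\prod(1+q_0^n)$ has valuation at least $4+t$. As $v(t)\ge1$, the numbers $2^at-a$ with $a\ge0$ attain their minimum only once. Hence
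\[
v(D)=3+\min_{a\ge0}(2^at-a)\le3+t<3+t'=v(D').
\]
So this minimum equals $2+t/2$. That forces $t=4$, contradicting $v(t)\ne2$.
\end{proof}

\section{Bounding the degree of a pair}\label{S:degree}

\begin{proposition}\label{P:degree}
The degree $[\QQ_2(J,J'):\QQ_2]$ is bounded on the set of local pairs.
\end{proposition}

We give the proof after two lemmas. The first treats pairs that stay away from the boundary of the supersingular disc.

\begin{lemma}\label{L:affinoid}
Fix $\varepsilon>0$. Consider the local pairs that have curves $A\ne B$ and $A'\ne B'$ with $A\approx A'$ and $B\approx B'$, all four satisfying $v(j)\ge\varepsilon$. These pairs have bounded degree.
\end{lemma}

\begin{proof}
We may fix the labels of the four curves and take $\varepsilon<1$ rational. As $u$ varies, the triples $(J,X_A,X_B)$ trace out an algebraic curve defined over~$\QQ$. Let $Y$ be the affinoid in its Zariski closure where $v(J)\ge0$ and $v(X_A),v(X_B)\ge\varepsilon/12$. Define $Y'$ in the same way. Our pair gives a solution in $Y\times Y'$ of
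\[
\Phi(X_{A'})=g\Phi(X_A),\qquad\Phi(X_{B'})=g'\Phi(X_B)
\]
for some $g,g'\in G$. On a germ of a curve of solutions both $J$ and $J'$ would be nonconstant, since $\Phi$ is \'etale. Corollary~\ref{C:AS} would then give $J=J'$ along that germ. So our solution is isolated. Its conjugates over $\QQ_2(\omega)$ are isolated solutions of the same system.

Letting the matrix entries of $g$ and $g'$ range over a closed unit polydisc exhibits these systems as fibers of one morphism of affinoids. By a theorem of Lipshitz \cite{Lipshitz}, the number of isolated points in the fibers of such a morphism is bounded.
\end{proof}

\begin{lemma}\label{L:gap}
On the set of local pairs, $x$ is bounded below by a positive constant.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of pairs with $0<x_n\to0$. We pass to subsequences freely. We have $F_1\approx F_1'$, so Lemma~\ref{L:R} shows that $x_n'\ge\varepsilon$ for some rational $\varepsilon>0$. Fix $B,A',B'$ as in~\eqref{E:two}.

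Choose $\nu_n$ with $1<2^{\nu_n}x_n\le2$, and take the canonical quotient $\nu_n$ times, starting from $F_0$ and from~$B$. Let $\rho_n$ be the ratio of the $h$-parameters of the two resulting curves. By \eqref{E:h} and \eqref{E:can},
\begin{equation}\label{E:rho}
v(\rho_n-1)=v(\mu_n)+1+\nu_n=5+\nu_n-x_n/2.
\end{equation}
So the two curves have Hesse parameters $X_n,\tilde X_n$ in the disc $v\ge1/12$ with $X_n-\tilde X_n\to0$. Write
\begin{equation}\label{E:gn}
\Phi(X_n)=g_n\Phi(X_{A',n}),\qquad\Phi(\tilde X_n)=\tilde g_n\Phi(X_{B',n}),
\end{equation}
where $g_n\to g$ and $\tilde g_n\to\tilde g$ in~$G$.

Consider the affinoid curve of triples $(\mu',X_{A'},X_{B'})$ with $\varepsilon\le x'\le4$. By Corollary~\ref{C:AS}, the equation $g\Phi(X_{A'})=\tilde g\Phi(X_{B'})$ cuts out a finite subscheme. Our triples satisfy this equation with an error tending to~$0$. So a subsequence converges to a solution, which is algebraic over $\QQ_2$ and still has $0<x'<4$. In the same way, $X_n$ and $\tilde X_n$ converge to a common algebraic limit.

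By \eqref{E:R}, the element $\tau_n=\log R(y_n')$ has valuation in $-x_n+\ZZ$. This valuation is not eventually constant, and $\tau_n$ converges, so $\tau_n\to0$. Since $R'(y')$ is a unit, $\tau=\log R(y')$ is a local parameter at the limit triple. Now invert $\Phi$ locally in~\eqref{E:gn}. We obtain $\rho_n-1=\psi_n(\tau_n)$, where the $\psi_n$ are power series over one finite extension $K$ of~$\QQ_2$. They converge uniformly on a small disc to a series~$\psi$, which is nonzero because the limit triple is an isolated solution.

Let $N$ be the order of vanishing of $\psi$ at~$0$. For large $n$, the terms of $\psi_n(\tau_n)$ of degree above $N$ are smaller than the term of degree~$N$. The nonzero terms of degree $i\le N$ have valuations in the distinct cosets $-ix_n+v(K^\times)$. Comparing with \eqref{E:rho}, we get $(i-\frac12)x_n\in v(K^\times)$ for some $i\le N$. This is impossible, because $0<x_n\to0$.
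\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:degree}]
If $x,x'<12$, we apply Lemma~\ref{L:affinoid} to the curves in~\eqref{E:two}. This is allowed by Lemma~\ref{L:gap} and~\eqref{E:vals}.

So assume $x\ge12$. Then $x'>4$ by Table~\ref{table:red}, and Lemma~\ref{L:ss}(b) applied to $F_0\approx A'$ gives $x'\ge8$. In type (A) we apply Lemma~\ref{L:affinoid} to $E\approx E'$ and $F_0\approx F_0'$. In type (B) we have $F_0\approx F_i'\approx F_l'$ with $1\le i<l$. If $x'>8$, Lemma~\ref{L:ss}(b) gives $h_i'/h_l'\equiv1$, contrary to~\eqref{E:omega}. Hence $x'=8$, and we apply Lemma~\ref{L:affinoid} to $E\approx E'$ and $F_0\approx F_i'$.
\end{proof}

\begin{corollary}\label{C:mult}
Only finitely many local pairs have $x<4$ or $x>20$.
\end{corollary}

\begin{proof}
If $x>20$, then $E$ and $F_0$ have Hesse parameters of valuations $(x-4)/6$ and $x/3-3$. These are not both integers, so Lemma~\ref{L:ss}(a) gives $x=x'$. If $0<x<4$, then $x$ and $x'$ lie in a finite set by Proposition~\ref{P:degree}.

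In both cases two Tate curves attached to $J$ are isogenous to two attached to~$J'$, and the ratios $v(q')/v(q)$ lie in a finite set. Each isogeny gives a relation $q'^a=\zeta q^b$ with $a,b$ bounded and $\zeta$ a root of unity. The degree of $\zeta$ over $\QQ_2$ is bounded, hence so is its order. Both isogenies can therefore be chosen of bounded degree. Infinitely many pairs would then lie on one algebraic curve carrying both isogenies, contrary to Proposition~\ref{P:corr}.
\end{proof}

\section{Pairs with good reduction}\label{S:count}

In this section we prove the following proposition and deduce the two theorems.

\begin{proposition}\label{P:good}
Only finitely many local pairs have $4\le x\le20$.
\end{proposition}

\subsection{A generic pair and its conjugates}
Suppose the proposition is false. Isomorphism of Tate modules is transitive, so there is a sequence of such pairs in which the $J_n$ are distinct and the $J_n'$ are distinct. By Proposition~\ref{P:degree}, one finite Galois extension $K/\QQ_2$ contains $\omega$, all $u_n,u_n'$, and all the Hesse parameters. Put $\Gamma=\Gal(K/\QQ_2)$. After passing to a subsequence, the Hesse parameters converge. We may also assume that $x$, $x'$, and the subfields of $K$ generated by our parameters do not depend on~$n$.

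Let $\Omega$ be the ultrapower of $\CC_2$ along a nonprincipal ultrafilter. We call elements of $\CC_2$ \emph{constant}, and take transcendence degrees over~$\CC_2$. Our sequences define nonconstant elements $J\ne J'$ of $\Omega$, ten elliptic curves over~$\Omega$, and their periods. Galois acts termwise. A \emph{class} will mean the isogeny class over $\Omega$ of a conjugate of one of the ten curves. Evaluating convergent power series at the sequences of Hesse parameters embeds a ring $\CR$ in~$\Omega$, so Theorem~\ref{T:AS} applies to these curves.

Write $A\approx B$ if $A_n\approx B_n$ for almost all~$n$. The periods of $A$ and $B$ are then related by an element of the ultrapower of $G$, or of $\QQ_2^\times$ in the ordinary case. If $A\sim B$ over $\Omega$, this element can be taken constant. Indeed, the termwise isogenies then have fixed degree, so their reductions lie in a finite set.

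Each conjugate of $J$ or $J'$ gives a \emph{block} of five classes. By Proposition~\ref{P:corr}, the blocks of distinct elements share at most one class.

\begin{notation}
Let $L=\QQ_2(J_n)$ and $m=[L:\QQ_2]$. Algebraic dependence divides the $m$ conjugates of $J$ into $c$ sets of size~$b$, so $m=bc$. Let $V$ be the union of their blocks.
\end{notation}

Blocks of algebraically independent elements are disjoint, so
\begin{equation}\label{E:V}
|V|\ge5c,\ 9c,\ 12c,\ 14c,\ 15c\quad\text{for }b=1,\ 2,\ 3,\ 4,\ {\ge5}.
\end{equation}
In particular $|V|\ge3m+2c$ when $b\le4$.

A \emph{cluster} is a minimal nonempty set of classes that is stable under $\Gamma$ and under~$\approx$. For a cluster $\CK$, let $\delta(\CK)\ge0$ be $|\CK|$ minus the transcendence degree of its periods. If the conjugates of $J$ and $J'$ have transcendence degree $c_0$, then Theorem~\ref{T:AS} gives
\begin{equation}\label{E:AS}
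\sum_{\CK}\delta(\CK)\le c_0-1.
\end{equation}

A $\Gamma$-orbit of classes is \emph{solitary} if none of its classes is equivalent under $\approx$ to a different class. We use the same word for its classes and curves. An orbit is \emph{closed} if it is a whole cluster and is not solitary. A solitary class in the block of $J$ must also lie in the block of~$J'$. So the block of $J$ contains at most one solitary class.

\subsection{Relations among periods}
For supersingular curves we twist the Galois action: put $\sigma*W=\sigma W$ if $\sigma$ fixes~$\omega$, and $\sigma*W=\Pi(\sigma W)$ otherwise. The twisted action commutes with $G$ and with its ultrapower.

Let $A$ be supersingular with period $W$, and let $\Gamma_A$ be the stabilizer of its class. For $\sigma\in\Gamma_A$ we have $\sigma*W=\gamma_\sigma^{-1}W$ for a constant $\gamma_\sigma\in G$. This element is unique because $W$ is not constant. Thus $\gamma$ is a homomorphism, with finite image~$H_A$. For the orbit $O$ of~$A$, let $z_O$ be the dimension of the centralizer of $H_A$ in~$\PGL_2$. So $z_O$ is $3$, $1$, or $0$ according as $H_A$ is trivial, nontrivial cyclic, or noncyclic.

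For an ordinary orbit put $z_O=1$. Finally, put $w_O=z_O+1$ if $O$ is closed and supersingular, $|O|$ is even, and $z_O>0$. Otherwise put $w_O=z_O$. We write $a^+=\max(a,0)$.

\begin{lemma}\label{L:delta}
Let $\CK$ be a cluster.
\begin{enumerate}
\item[(a)] For every orbit $O_1\subseteq\CK$ we have $\delta(\CK)\ge\sum_{O\subseteq\CK,\,O\ne O_1}(|O|-z_O)^+$.
\item[(b)] Unless $\CK$ is a solitary orbit, $2\delta(\CK)\ge\sum_{O\subseteq\CK}(|O|-w_O)^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) it suffices to show that the periods of each orbit $O$ have transcendence degree at most $z_O$ over those of~$O_1$. If $\CK$ has several orbits, (b) follows from (a) by omitting the smallest term. So in (b) we may assume that $\CK=O$ is closed. Then $\approx$ divides $O$ into $n$ parts of size $l\ge2$. Let $\Gamma'$ be the stabilizer of the part containing a curve $A$ with period~$W$.

Suppose first that $\CK$ is ordinary. The periods of $O$ are obtained from those of $O_1$ by one Galois-invariant multiplier, which gives~(a). For (b), take $\sigma\in\Gamma'$ and extend it to~$\CC_2$. Then $\sigma W=gW$ with $g$ Galois invariant. A power of $\sigma$ fixes $K$ and so multiplies $W$ by a constant. Hence $g$ is constant, and $\delta\ge|O|-n\ge|O|/2$.

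Now let $\CK$ be supersingular. All its periods have the same number of twisted conjugates. If this number is at most $2$, then $|H_A|\le2$ for each~$A$. The periods of an orbit then have transcendence degree at most $2$, and at most $1$ when $H_A$ is nontrivial. Both claims follow. So assume there are at least three conjugates.

For (a), choose $A$ in $O$ with $W=gW_1$, where $W_1$ is a period from $O_1$ and $g$ is in the ultrapower of~$G$. For $\sigma\in\Gamma_A$, the element $g^{-1}\gamma_\sigma g$ permutes the conjugates of~$W_1$. It is therefore defined over the field they generate. Over the algebraic closure of that field, $g$ is confined to a coset of the centralizer of~$H_A$. The conjugates of $W$ are the points $g(\sigma*W_1)$, so (a) follows.

For (b), note that $W$ has trivial stabilizer in the ultrapower of~$G$. So $\gamma$ extends to a homomorphism $\varrho$ from $\Gamma'$ to that group, with $\sigma*W=\varrho(\sigma)^{-1}W$. Let $z'$ be the dimension of the centralizer of its image. Homomorphisms from a finite group to $\PGL_2$ fall into finitely many conjugacy classes. Hence the extensions of $\gamma$ form finitely many orbits under the centralizer of~$H_A$, and $\varrho$ has transcendence degree at most $z_O-z'$. The periods of $O$ are generated by $\varrho$ and $n$ conjugates of~$W$. Therefore
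\[
2\delta-(|O|-z_O)\ge n(l-2)-z_O+2z'.
\]
The right side is nonnegative if $z_O=0$. It is at least $-1$ in all cases, because if $z_O=3$ and $l\le3$ then $\varrho$ has cyclic image. If $z_O>0$ and $|O|$ is odd, the left side is even and hence nonnegative.
\end{proof}

\subsection{Fields of small degree}
Let $A$ be one of the five curves attached to~$J$. Put $L_A=L(\lambda_i)$ if $A=F_i$ with $i\ge1$, and $L_A=L$ otherwise. Then $\Gal(K/L_A)\subseteq\Gamma_A$. We say that $A$ is \emph{split} if $L_A=L$ and its orbit has $z_O=3$. We say that $A$ is \emph{cubic} if it is supersingular and $3$ divides the ramification index of $L_A(X)/L_A$, where $X$ is a Hesse parameter.

\begin{lemma}\label{L:z}
Let $A$ be supersingular, with orbit~$O$.
\begin{enumerate}
\item[(a)] If $z_O=3$, then $\omega,X\in L_A$ and $|O|$ is even.
\item[(b)] If $A$ is cubic, then $z_O\le1$. If moreover $z_O=1$, then $\Gamma_A$ fixes~$\omega$.
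\item[(c)] Suppose $A=F_i$ with $i\ge1$, and $x\ne8$. If $e(L_A)\le3$ then $z_O\le1$, and if $e(L_A)=1$ then $z_O=0$.
\end{enumerate}
Furthermore:
\begin{enumerate}
\item[(d)] Suppose $3\nmid e(L(\mu))$. If $x<8$, then $F_0,F_2,F_3$ are all cubic or $E,F_1$ are both cubic. If $x>8$, then $E,F_0$ are cubic. If $x=8$, all five curves are cubic.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma$ fixes $L_A$, then $A^\sigma$ is isomorphic or $3$-isogenous to~$A$. Thus $\gamma_\sigma$ comes from an endomorphism of the special fiber of degree $1$ or $3$, composed with Frobenius if $\sigma$ moves~$\omega$. Such an endomorphism is a scalar only if it is $\pm1$, and then $\sigma$ fixes $\omega$ and~$X$. So $\Gal(L_A(\omega,X)/L_A)$ embeds in~$H_A$.

This gives the first claim of~(a). If $z_O=3$ and $|O|$ is odd, then $W_n$ lies in a field of odd ramification index and satisfies $W_n\cdot\sigma W_n=-2$ for some~$\sigma$. That is impossible.

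For (b), the image of inertia in $H_A$ has order divisible by~$3$. If $H_A$ is cyclic, the fixed field of $\Gamma_A$ has a ramified cyclic cubic extension after an unramified base change, inside an abelian extension. The order of its residue field is then $1$ modulo~$3$, so it contains~$\omega$.

Part (c) follows from Lemma~\ref{L:wild}, since subgroups of $A_4$ of order at least $4$ are noncyclic. Part (d) follows from \eqref{E:vals}, the formula $x=8+3v(P)$ for $x\ge8$, and the fact that $j$ is a cube in~$\QQ_2(X)$.
\end{proof}

If an orbit contains only one of the five curves, that curve has $L_A=L$. Hence any set of orbits in $V$ containing $N$ of the five curves, of which $S$ are split, satisfies
\begin{equation}\label{E:crude}
\sum w_O\le2N+2S.
\end{equation}
Put $Z=\sum_{O\subseteq V}\min(z_O,|O|)$ and $Z'=\sum_{O\subseteq V}\min(w_O,|O|)$, so that $Z\le Z'$.

\begin{lemma}\label{L:small}
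\leavevmode
\begin{enumerate}
\item[(a)] If $m=4$, at most one curve is split, and it is $E$ or~$F_0$. If $m=6$, at most three are split.
\item[(b)] We have $Z\le3m$ and $Z'\le3m+1$. If $m=2$ and $x\ne20$, then $Z'\le6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A split curve forces $\omega\in L$, so $e(L)\le m/2$. If $m=4$, then $F_1,F_2,F_3$ are not split, by Lemma~\ref{L:z}(b)--(d). If $E$ and $F_0$ were both split, then $x$ and $x-4$ would lie in $3v(L^\times)$, forcing $3\mid e(L)$.

If $m=6$ and four curves are split, then two of $F_1,F_2,F_3$ are split, so $\mu\in L$. Lemma~\ref{L:z} gives $x=8$ and $e(L)=3$. But then $\mu$ has residue in~$\FF_4$, contradicting $x=8$.

(b) For $m=4$ and $m\ge6$, use (a) and~\eqref{E:crude}. For $m=3,5$, an orbit containing only one of the five curves has odd size, so $w_O\le1$. This gives $Z'\le9$.

Now let $m\le2$. Each of the five curves accounts for at most $m$ classes of~$V$. Suppose first that $F_1,F_2,F_3$ are conjugate over~$L$. If their orbit had $z_O=3$, then $L=\QQ_2(\omega)$, and $x=8$ by Lemma~\ref{L:z}(c). But for $x=8$ the cubic equation for $\lambda$ is separable modulo~$\mathfrak m$, so parts (b) and (d) of that lemma apply. Thus $z_O\le1$. Then $w_O\le m$, and $Z'\le3m$.

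Otherwise $[L(\mu):L]\le2$, and Lemma~\ref{L:z}(d) applies. Note that $\lambda_1\in L$ when $x<8$. If $\omega\notin L$, every cubic curve with $L_A=L$ has $z_O=0$. Either there are two such curves, or $F_0$ is one and $F_2,F_3$ are conjugate with $z_O\le1$. The bounds follow in both cases.

It remains to treat $L=\QQ_2(\omega)$.

If $x<8$, then by Lemma~\ref{L:z}(c) the curves $F_2,F_3$ together contribute at most $2$ to~$Z'$. So do $E,F_1$: either both are ordinary, or $F_1$ has $z_O=0$. Hence $Z'\le6$.

If $x>8$, one $\lambda_i$ lies in $L$, and then all do by~\eqref{E:omega}. For $x<20$ the curves $F_1,F_2,F_3$ have $z_O=0$, so $Z'\le4$. For $x=20$ they are ordinary and $E,F_0$ are cubic, so $Z\le5$ and $Z'\le7$.

If $x=8$, all five curves are cubic. Since $\mu\notin L$, two of $F_1,F_2,F_3$ are conjugate, and the three together contribute at most~$4$. The root $\lambda_i\in L$ has residue $\omega^{\pm1}$, and therefore so does $J/256$. By \eqref{E:hesse} and \eqref{E:XE}, the same is true of $j/256$ for the Hesse curve of~$E$. So by Lemma~\ref{L:ss}(a), neither $E$ nor $F_0$ is equivalent to its conjugate under a $\sigma$ that moves~$\omega$. Their orbits are not closed, so each contributes at most~$1$. Again $Z'\le6$.
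\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Proposition~\ref{P:good}]
We derive a contradiction in three steps.

\emph{Step 1: $J'$ is algebraically dependent on a conjugate of~$J$.}
Suppose not. After exchanging $J$ and $J'$ if necessary, we have $c_0\le2c$. Every cluster contains an orbit outside~$V$. So \eqref{E:AS} and Lemma~\ref{L:delta}(a) give
\[
|V|-Z=\sum_{O\subseteq V}(|O|-z_O)^+\le2c-1.
\]
By \eqref{E:V} and Lemma~\ref{L:small}, we have $b\ge5$. Since $Z\le15$, this forces $c=1$. By Lemma~\ref{L:z}(a), all orbits in $V$ then have size at most $2$, except perhaps one of size~$4$. So $|V|\le12$, contradicting~\eqref{E:V}.

Hence $c_0\le c$, and Lemma~\ref{L:delta}(b) gives
\begin{equation}\label{E:main}
\sum_{O\subseteq V\text{ not solitary}}(|O|-w_O)^+\le2\sum_\CK\delta(\CK)\le2c-2.
\end{equation}

\emph{Step 2: we have $c=1$ and $b\ge2$.}
If no orbit in $V$ is solitary, then $|V|-Z'\le2c-2$. As before this gives $b\ge5$, and $Z'\le20$ gives $c=1$.

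Suppose some orbit is solitary. Then $J$ and $J'$ are dependent. If $b=1$, the solitary class is the only class of $V$ in the block of~$J'$. So every other cluster contains an orbit outside~$V$. The solitary orbit has size $c$, and Lemma~\ref{L:delta}(a) gives $\sum\delta\ge|V|-Z-c\ge c$, a contradiction. So $b\ge2$.

The number of non-solitary classes in $V$ is at least $7c$, $9c$, or $10c$, for $b=2$, $b=3$, or $b\ge4$. By \eqref{E:crude} and Lemma~\ref{L:small}(a), the sum of $w_O$ over their orbits is at most $16$. It is at most $10$ if $m=4$, and at most $14$ if $m=6$. So \eqref{E:main} fails for every $c\ge2$.

\emph{Step 3: the case $c=1$, $b\ge2$.}
Now every $\delta(\CK)$ vanishes, and $|O|\le w_O$ for each non-solitary $O\subseteq V$. An ordinary such orbit is a single class. Since $b\ge2$, at most one orbit in $V$ is a single class, so $x\ne20$. There are at least seven non-solitary classes, so $Z'\ge7$. Lemma~\ref{L:small}(b) then gives $b\ge3$.

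Each non-solitary orbit in $V$ either has size at most $2$, or is closed of size $4$ with $z_O=3$. In the latter case, let $A$ be a curve in it with period~$W$. The group $\Gamma_A$ fixes $W$ under the twisted action. It therefore fixes the period $gW$ of another class equivalent to~$A$. Since $\delta=0$, it fixes that class too. So no element of $\Gamma$ acts on $O$ as a $3$-cycle. Thus elements of odd order fix all non-solitary classes of~$V$, and hence fix $J$ and~$\mu$. It follows that $[L(\mu):\QQ_2]$ is a power of~$2$.

By Lemma~\ref{L:z}(d), at least two of the five curves are cubic. By Lemma~\ref{L:z}(b), a non-solitary cubic curve has stabilizer exactly $\Gal(K/\QQ_2(\omega))$. Two such curves would force $b\le2$. So there are exactly two cubic curves, and exactly one of them, say $B$, is not solitary. They are $E,F_1$ with $x<8$, or $E,F_0$ with $x>8$. In either case $L_B=L$, so $\omega\in L$.

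Call the other three curves $N_1,N_2,N_3$. They have a common value of $v(j)$, which lies in $(0,8)$. The $b/2$ conjugates of the block of $J$ under $\Gamma_B$ share only the class of~$B$. So an orbit containing $k$ of the $N_i$ has size at least $kb/2$. Hence $b$ is $4$ or~$8$.

If $b=8$, each $N_i$ lies in its own orbit of size~$4$. All three are split, and $\mu\in L$. If $b=4$, the orbits of the $N_i$ contain at least $10-2=8$ classes. So one $N_i$ lies in its own orbit of size $4$ and is split. By Lemma~\ref{L:small}(a) it is~$F_0$, and Lemma~\ref{L:wild} gives $\mu\notin L$. Then $F_2$ and $F_3$ lie in one orbit, which has size $4$ and $z_O=3$.

In both cases $M=L(\mu)$ has degree~$8$. It contains $\omega$ and the Hesse parameters of all three~$N_i$. By Lemma~\ref{L:wild}, we have $e(M)=4$ and $v(j(N_i))=6$, and the residue field of $M$ is~$\FF_4$. Each $j(N_i)$ is a cube in~$M$, so $j(N_i)/64\equiv1$. If $x>8$, this contradicts~\eqref{E:omega}.

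So $x=6$ and $\mu/2\equiv1$. Then \eqref{E:h} gives $j(F_2)/j(F_0)\equiv5\pmod{4\mathfrak m}$. Choose cube roots $\gamma_0,\gamma_2$ of $j(F_0),j(F_2)$ with $\gamma_0/4\equiv\omega$ and $\gamma_2/\gamma_0\equiv5\pmod{4\mathfrak m}$. Then
\[
\frac{\gamma_2-12}{\gamma_0-12}\equiv1+4\omega^2\pmod{4\mathfrak m}.
\]
This is not a square in $M$, because $\xi^2+\xi=\omega^2$ has no solution in~$\FF_4$. We have contradicted Lemma~\ref{L:wild}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:global} and~\ref{T:local}]
Theorem~\ref{T:local} follows from Corollary~\ref{C:mult} and Proposition~\ref{P:good}.

Now let $J\ne J'$ give doubly isogenous curves in characteristic zero. If one of $J,J'$ were transcendental over $\Qbar$, both would be, contrary to Proposition~\ref{P:corr}. So both are algebraic. A fixed embedding $\Qbar\to\Qbar_2$ maps the set of such pairs injectively into the finite set of local pairs.
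\end{proof}

\end{document}
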